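\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\dfn}[1]{\textsl{#1}}
\newcommand{\less}{\setminus}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{A short proof for the Gallai-Ramsey number\\ of odd cycles with chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring of a complete graph is a Gallai coloring if no triangle receives three
different colors. The Gallai-Ramsey number $GR_k(H)$ is the smallest $N$ for which a
monochromatic $H$ appears in all Gallai colorings of $K_N$ with at most $k$ colors. Let
$\Theta_m$ be the family of $m$-cycles with one chord. Zhang, Song and Chen showed that
$GR_k(C_5)=2\cdot2^k+1$ and $GR_k(\Theta_{2n+1})=n\cdot 2^k+1$ for every $k\ge1$ and
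$n\ge3$. We give a short proof of their theorem. It quotes only Gallai's partition theorem
and the two-color Ramsey number of odd cycles. Where the earlier proofs use bounds for
Gallai-Ramsey numbers of even cycles, ours uses a single depth-first search.
\medskip

\noindent{\bf Keywords}: Gallai coloring, Ramsey number, odd cycle, depth-first search

\noindent{\bf 2020 Mathematics Subject Classification}: 05C55; 05C38; 05D10
\end{abstract}

\section{Introduction}

All graphs below are finite and simple, and a coloring is always a coloring of edges. We
write $C_m$ for the cycle and $K_m$ for the complete graph of order $m$, and
$[k]:=\{1,\ldots,k\}$. The family $\Theta_m$ consists of the graphs formed by $C_m$ and one
of its chords; a copy of $\Theta_m$ means a copy of any member. The \dfn{Ramsey number}
$R_k(H)$ is the smallest $N$ for which $K_N$ cannot be colored with $k$ colors without a
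monochromatic $H$.

For odd cycles a lower bound comes from doubling \cite{BE,EG}. Start with $K_{2n}$ in
color~$1$, and for $i=2,\ldots,k$ join two copies of the current graph by edges of
color~$i$. The result has $n\cdot2^k$ vertices. The components of color $1$ have $2n$
vertices and every other color forms a bipartite graph, so there is no monochromatic
$C_{2n+1}$. The conjecture that this construction is optimal is attributed to Bondy and
Erd\H{o}s.

\begin{conj}[\cite{BE}]\label{conj}
If $k\ge1$ and $n\ge2$, then $R_k(C_{2n+1})=n\cdot2^k+1$.
\end{conj}

The conjecture holds when $n$ is large in terms of $k$, by a theorem of Jenssen and Skokan
\cite{JS}. Day and Johnson \cite{DJ} disproved it when $k$ is large in terms of $n$, and
Steiner \cite{Steiner} has since shown that $R_k(C_{2n+1})$ grows superexponentially in $k$.
\medskip

The situation is different for \dfn{Gallai colorings}, the colorings of complete graphs in
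which no triangle is \dfn{rainbow}, that is, has three different colors. A \dfn{Gallai
$k$-coloring} takes its colors from $[k]$. Restricting the definition of $R_k(H)$ to such
colorings gives the \dfn{Gallai-Ramsey number} $GR_k(H)$. The basic tool in its study is the
following theorem of Gallai (see \cite{GS} for this formulation).

\begin{thm}[\cite{Gallai}]\label{Gallai}
In any Gallai coloring of a complete graph of order at least two, the vertex set has a
partition into two or more nonempty parts such that each pair of parts is joined in a single
color, and altogether at most two colors occur between the parts.
\end{thm}

Such a partition is called a \dfn{Gallai partition}. The doubling construction has no rainbow
triangle, and hence
\begin{equation}\label{lower}
GR_k(\Theta_{2n+1})\ge GR_k(C_{2n+1})\ge n\cdot2^k+1 .
\end{equation}
Equality in the second inequality was proved for $n=2$ by Fujita and Magnant \cite{FM}, for
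$n=3$ by Bruce and Song \cite{BrS}, for $n\in\{4,5\}$ by Bosse and Song \cite{BS}, and for
$n\in\{6,7\}$ by Bosse, Song and Zhang \cite{BSZ}. The remaining cases were settled
independently by Wang, Mao, Magnant, Schiermeyer and Zou \cite{WMMSZ} and by Zhang, Song and
Chen \cite{ZSC}. The latter authors treated all $n\ge2$ together and also obtained a chord.
Our purpose is to give a short proof of their theorem.

\begin{thm}[\cite{ZSC}]\label{main}
Let $k\ge1$. Then $GR_k(C_5)=2\cdot2^k+1$, and $GR_k(\Theta_{2n+1})=n\cdot2^k+1$ whenever
$n\ge3$.
\end{thm}

Together with \eqref{lower}, this gives $GR_k(C_{2n+1})=n\cdot2^k+1$ for every $k\ge1$ and
$n\ge2$. \medskip

We keep the framework of \cite{BS,WMMSZ,ZSC}: set aside a few vertices that are joined to the
rest in one color each, take a Gallai partition of the rest, and examine the two
neighborhoods of a part. The reduction from chorded cycles to cycles is also from \cite{ZSC},
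and so is the recoloring used in Claim~\ref{neighborhoods} (compare \cite[Lemma~1]{WMMSZ}).
The proof becomes shorter in two places. The first is the case where some part has more than
$n$ vertices. Here the earlier proofs distinguish cases by the number of such parts and
estimate the order of the graph in each. We prove one statement that holds for every such
part, and obtain a contradiction by applying it twice.

The second and larger saving comes when all parts are small. Both \cite{WMMSZ} and \cite{ZSC}
depend on upper bounds for Gallai-Ramsey numbers of even cycles, and \cite{ZSC} also needs the
lemmas of Hall, Magnant, Ozeki and Tsugaki \cite{Hall} on cycles in dense bipartite graphs. We
replace all of this by the next theorem.

\begin{thm}\label{small}
Let $n\ge2$, and consider a Gallai coloring of a complete graph $G$ in which two of the colors
are called red and blue. Suppose that deleting all red and all blue edges leaves only
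components of order at most $n$. If $G$ has at least $6n+3$ vertices, then it contains a
monochromatic $C_{2n+1}$.
\end{thm}

For sufficiently large $n$, a much deeper theorem on graphs of large minimum degree \cite{SW}
gives this with $4n+1$ in place of $6n+3$. We need every $n\ge2$, but can afford the weaker
constant. Theorem~\ref{small} is proved in Section~\ref{sec:small} by the depth-first search
argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}; see also Letzter \cite{Letzter}
for a bipartite version. Theorem~\ref{main} is deduced in Section~\ref{sec:main}. \medskip

It remains to fix notation and collect our tools. From now on $n\ge2$, and $(G,\tau)$ is a
complete graph $G$ with a Gallai coloring $\tau$. It is \dfn{$C_{2n+1}$-free} if it has no
monochromatic $C_{2n+1}$. We write $|G|$ for the order of $G$, $G[S]$ for the subgraph induced
by $S$, and $G\less S$ for $G[V(G)\less S]$. A set or vertex $A$ is \dfn{$i$-complete} to a set
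$B$ disjoint from it if every edge between them has color $i$; we also say \dfn{red-complete},
and so on. A single vertex counts as a path, and is both of its ends. Besides
Theorem~\ref{Gallai}, the only result we use without proof is the following classical one.

\begin{thm}[\cite{BE}]\label{two}
If $n\ge2$, then every coloring of $K_{4n+1}$ with two colors has a monochromatic $C_{2n+1}$.
\end{thm}

In the three lemmas below $(G,\tau)$ is $C_{2n+1}$-free, and red and blue stand for any two
colors. The first lemma states a way of closing paths into a cycle that appears in several
forms in \cite{BS,WMMSZ,ZSC}. The other two are essentially due to Bosse and Song \cite{BS}.

\begin{lem}\label{link}
Let $A$ be red-complete to $R$, and let $s$ be an integer with $1\le s\le\min\{|A|,n\}$ and
$|R|\ge2n+1-s$. Then $G\less A$ has no family of at most $s$ vertex-disjoint red paths that
have all their ends in $R$ and exactly $2(n-s)+1$ edges in total.
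\end{lem}

\begin{proof}
Such a family with $j\le s$ paths covers $2(n-s)+1+j$ vertices, so it misses at least $s-j$
vertices of $R$. Add $s-j$ of these as one-vertex paths, and join the resulting $s$ paths
cyclically through $s$ vertices of $A$. This gives a red cycle of length $2(n-s)+1+2s=2n+1$.
\end{proof}

\begin{lem}\label{biclique}
Let $S$ be red-complete to $T$, where $|S|,|T|\ge n$.
\begin{enumerate}[\rm(a)]
\item If $|T|>n$, then $G[T]$ has no red edge.
\item No vertex outside $S\cup T$ has a red neighbor in both $S$ and $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Lemma~\ref{link} with $s=n$. Part (b) holds because any vertex of $S$ and any
vertex of $T$ are the ends of a red path on $2n$ vertices of $S\cup T$.
\end{proof}

\begin{lem}\label{multi}
In a Gallai partition with colors red and blue, let $W$ be a union of parts that have at most
$n$ vertices each. If $|W|>2n$, then $G[W]$ has both a red edge and a blue edge.
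\end{lem}

\begin{proof}
List $2n+1$ vertices of $W$ as $w_0,\ldots,w_{2n}$, with vertices of the same part consecutive.
With indices modulo $2n+1$, the edges $w_iw_{i+n}$ form a $C_{2n+1}$. The ends of each of them
are $n$ or $n+1$ places apart in the list, and so lie in different parts. Thus the cycle has
only red and blue edges, and it is not monochromatic.
\end{proof}

\section{Proof of Theorem \ref{small}}\label{sec:small}

Assume that $|G|\ge6n+3$ and that $(G,\tau)$ is $C_{2n+1}$-free. Call the components in the
statement \dfn{parts}. If an edge $uv$ is neither red nor blue and $w$ lies outside the part
containing it, then $\tau(wu)=\tau(wv)$, since $uvw$ is not rainbow. As the parts are connected
by such edges, they form a Gallai partition with colors red and blue.

Let $A$ be a largest part and put $a:=|A|$ and $m:=3n+1-a$. By Theorem~\ref{two} we have
$2\le a\le n$; in particular $m>2n$. Let $R$ be the set of vertices that are red-complete to
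$A$. By the symmetry between red and blue we may assume that
\[
|R|\ge (6n+3-a)/2>m+1 .
\]
Let $Y\subseteq R$ be a minimal union of parts with $|Y|\ge m+2$, and let
$Z:=V(G)\less(A\cup Y)$. Then $|Y|\le m+1+a=3n+2$, and so $|Z|\ge m$. By Lemma~\ref{multi},
$G[Y]$ has a red edge $xy$. Put $Y':=Y\less\{x,y\}$, and let $H$ be the bipartite graph with
sides $Y'$ and $Z$ formed by the red edges between them. Each side has at least $m$ vertices.

\begin{claim}\label{short}
Every path in $H$ has at most $n-a$ vertices in $Y'$.
\end{claim}

\begin{proof}
Otherwise $H$ has a path with exactly $2(n-a)$ edges and both ends in $Y'$. This path and the
edge $xy$ contradict Lemma~\ref{link} with $s=a\ge2$.
\end{proof}

\begin{claim}\label{dfs}
There are sets $S$ and $T$ on opposite sides of $H$ such that $|S|,|T|>n$ and $S$ is
blue-complete to $T$.
\end{claim}

\begin{proof}
We maintain a partition of $V(H)$ into a set $U$, a possibly empty path $P$ of $H$, and a set
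$D$. Start with $U=V(H)$ and repeat the following step. If $P$ is empty, move a vertex from $U$
to $P$. If the last vertex of $P$ has an $H$-neighbor in $U$, move that neighbor to the end of
$P$; if it has none, move the last vertex to $D$. At no time does $H$ have an edge between $D$
and $U$, and eventually all vertices reach $D$.

Stop as soon as one side contains $n+1$ vertices of $D$. Let $S$ be the set of these vertices,
and let $T$ be the set of vertices of $U$ on the other side. That other side contains at most
$n$ vertices of $D$. Just before the last step, $P$ ended on the side of $S$, so it had at
least as many vertices on that side as on the other. Whichever side is $Y'$,
Claim~\ref{short} therefore shows that $P$ has at most $n-a$ vertices on the other side. Hence
\[
|T|\ge m-n-(n-a)=n+1 .
\]
No edge between $S$ and $T$ is red. Since $Y$ and $Z$ are disjoint unions of parts, all these
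edges are blue.
\end{proof}

Replace each of $S$ and $T$ by the union of the parts that it meets. They remain disjoint and
blue-complete to each other. By Lemma~\ref{biclique}(a), neither $G[S]$ nor $G[T]$ has a blue
edge, so $|S|,|T|\le2n$ by Lemma~\ref{multi}. As $|S|>n$, the set $S$ contains two parts, and
they are joined in red. By Lemma~\ref{biclique}(a) again, fewer than $n$ vertices are
red-complete to $S$, and the same holds for $T$. But by Lemma~\ref{biclique}(b), applied to
blue, every vertex outside $S\cup T$ is red-complete to $S$ or to $T$. Thus
$|G|\le4n+2(n-1)$, a contradiction. \hfill$\blacksquare$

\section{Proof of Theorem \ref{main}}\label{sec:main}

The lower bounds are given by \eqref{lower}. For the upper bounds we first dispose of the
chord.

\begin{claim}\label{chord}
If $n\ge3$, then a Gallai coloring with a monochromatic $C_{2n+1}$ has a monochromatic copy of
$\Theta_{2n+1}$.
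\end{claim}

\begin{proof}
Let $x_0x_1\cdots x_{2n}$ be a blue cycle, with indices modulo $2n+1$. We are done unless no
chord is blue. In that case each of the triangles $x_ix_{i+2}x_{i+3}$ and $x_ix_{i+1}x_{i+3}$
has exactly one blue edge, so
$\tau(x_ix_{i+2})=\tau(x_ix_{i+3})=\tau(x_{i+1}x_{i+3})$ for every $i$. Hence all the edges
$x_ix_{i+2}$ and $x_ix_{i+3}$ have the same color. The edges $x_ix_{i+2}$ form a $C_{2n+1}$,
and $x_0x_3$ is a chord of it because $3\not\equiv\pm2\pmod{2n+1}$.
\end{proof}

It is therefore enough to prove that $GR_k(C_{2n+1})\le n\cdot2^k+1$ for $n\ge2$ and $k\ge1$.
Fix $n$, and suppose that $k$ is the least value for which this fails. Then $k\ge3$, since the
case $k=1$ is clear and the case $k=2$ is Theorem~\ref{two}. Let $\tau$ be a $C_{2n+1}$-free
Gallai $k$-coloring of a complete graph $G$ with $|G|=n\cdot2^k+1$. For distinct colors $i$
and $j$, an \dfn{$\{i,j\}$-cycle} is a $C_{2n+1}$ that uses both of these colors and no other.

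\begin{claim}\label{merge}
For any distinct $i,j\in[k]$, every set of more than $n\cdot2^{k-1}$ vertices contains an
$\{i,j\}$-cycle.
\end{claim}

\begin{proof}
Identifying the colors $i$ and $j$ creates no rainbow triangle. By the choice of $k$, the set
then contains a monochromatic $C_{2n+1}$, and this cycle was not monochromatic before.
\end{proof}

Call a nonempty set $M\subseteq V(G)$ a \dfn{core} if $V(G)\less M$ is the union of possibly
empty sets $X_1,\ldots,X_k$, where $X_i$ is $i$-complete to $M$ and $|X_i|\le n$ for each $i$.
For example, $V(G)$ is a core. Fix a minimal core $M$ and its sets $X_1,\ldots,X_k$. As there
is no rainbow triangle, every edge between $X_i$ and $X_j$ with $i\ne j$ has color $i$ or $j$.

Since $|M|\ge|G|-kn\ge2$, Theorem~\ref{Gallai} gives a Gallai partition of $G[M]$. Number the
colors so that only colors $1$ and $2$ occur between its parts, and call the colors $1,2,3$
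red, blue and green. A part is \dfn{large} if it has more than $n$ vertices.

\begin{claim}\label{large}
There is a large part.
\end{claim}

\begin{proof}
In $G[M\cup X_1\cup X_2]$, an edge that is neither red nor blue lies inside a part, inside
$X_1$, or inside $X_2$. If no part is large, then Theorem~\ref{small} applies to this graph,
and
\[
|G|\le(6n+2)+(k-2)n\le(k+5)n\le n\cdot2^k
\]
because $n\ge2$ and $k\ge3$. This is a contradiction.
\end{proof}

For a part $A$, let $R_A$ and $B_A$ be the sets of all vertices of $G\less A$ that are
red-complete and blue-complete to $A$, respectively. Thus $X_1\subseteq R_A$,
$X_2\subseteq B_A$, and $V(G)$ is the disjoint union of $A,R_A,B_A,X_3,\ldots,X_k$.

\begin{claim}\label{neighborhoods}
Let $A$ be any large part. Then each of $R_A$ and $B_A$ is a union of parts and has more than
$2n$ vertices. Moreover, $G[R_A]$ has a blue edge but no red edge, and $G[B_A]$ has a red edge
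but no blue edge.
\end{claim}

\begin{proof}
By the minimality of $M$, the part $A$ is not a core, so $|R_A|>n$ or $|B_A|>n$. By symmetry
assume that $|R_A|>n$. Then neither $G[A]$ nor $G[R_A]$ has a red edge, by
Lemma~\ref{biclique}(a). Since $|X_1|\le n$, the set $R_A$ meets $M$, and any edge between
$X_1$ and $R_A\cap M$ would be a red edge of $G[R_A]$. Hence $X_1=\emptyset$, and
$R_A\subseteq M$ is a union of parts.

Now $X_3$ is green-complete to $R_A$, so a $\{\text{red},\text{blue}\}$-cycle in $R_A\cup X_3$
would lie in $R_A$ or in $X_3$. The first set spans no red edge and the second is too small.
By Claim~\ref{merge}, $|R_A\cup X_3|\le n\cdot2^{k-1}$. Consequently the complementary set
\[
A\cup B_A\cup X_4\cup\cdots\cup X_k
\]
(which is $A\cup B_A$ if $k=3$) has more than $n\cdot2^{k-1}$ vertices, and so contains a
$\{\text{red},\text{green}\}$-cycle $C$. For $j\ge4$, every edge between $B_A$ and $X_j$ is
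blue or has color $j$, since it forms a triangle with a vertex of $A$. Thus no red or green
edge joins two of the sets $A,B_A,X_4,\ldots,X_k$, and $C$ lies inside one of them. As $A$
spans no red edge and each $X_j$ is too small, $C$ lies in $B_A$. Hence $|B_A|>2n$ and
$G[B_A]$ has a red edge.

In particular $|B_A|>n$, so the same argument applies with red and blue exchanged. This yields
the remaining assertions.
\end{proof}

Take a large part $A$, as provided by Claim~\ref{large}. By Claim~\ref{neighborhoods} and
Lemma~\ref{multi}, each of $R_A$ and $B_A$ contains a large part. So there are three large
parts, and one of them is joined to the other two in the same color. Renaming the parts, and
exchanging red and blue if necessary, we may assume that $A,A',A''$ are distinct large parts
with $A'\cup A''\subseteq R_A$.

Apply Claim~\ref{neighborhoods} to this $A$. As $G[R_A]$ has no red edge, $A'$ is
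blue-complete to $A''$. Also $G[B_A]$ has a red edge $uv$, and $u,v\in M$. By
Lemma~\ref{biclique}(b), applied to blue, each of $u$ and $v$ is red-complete to $A'$ or to
$A''$. Hence there are distinct $x,y\in A'\cup A''\subseteq R_A$ for which $xuvy$ is a red
path. Since $|R_A|>2n$, this contradicts Lemma~\ref{link} with $s=n-1$, and
Theorem~\ref{main} follows. \hfill$\blacksquare$

\end{document}
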